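\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\Osm}{\mathbb{O}^{sm}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{conjecture}[theorem]{Conjecture}

\title{Tube Classes on Hypersurfaces via Cyclic Covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Clemens conjectured that the tubes over one primitive vanishing cycle generate the primitive homology of a smooth projective variety up to finite index. Zhang proved this for hypersurfaces in $\PP^4$, by degeneration and induction on the degree. We give a short proof that uses only classical Lefschetz theory and one automorphism of the Fermat hypersurface. It applies to hypersurfaces of any dimension $n\ge 2$ and to any nonzero vanishing class.
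\end{abstract}

\maketitle
\tableofcontents

\section*{Introduction}

Consider a smooth complex projective variety $X\subset\PP^N$ of dimension $n$, and let $\Osm$ be the space of hyperplanes transverse to it. Fix $H\in\Osm$, and write $X_H=X\cap H$ and $\pi=\pi_1(\Osm,H)$. When a vanishing class $v\in H_{n-1}(X_H,\Z)_{van}$ is carried around a loop $g\in\pi$, it sweeps out a relative class $\tau_g(v)\in H_n(X,X_H,\Z)$ with boundary $gv-v$. If $g$ fixes $v$, this class lies in
$$H_n(X,\Z)_{prim}:=H_n(X,\Z)/\operatorname{Im}H_n(X_H,\Z)$$
and is called a \textit{tube class}. We obtain the \textit{tube mapping over $v$}, a homomorphism
\begin{equation}\label{eqn_tube}
G_v=\{g\in\pi\mid gv=v\}\to H_n(X,\Z)_{prim},\qquad g\mapsto\tau_g(v).
\end{equation}

Suppose that the rational vanishing homology is nonzero. Schnell \cite{Schnell} showed that the images of \eqref{eqn_tube}, taken over all $v$, together generate a cofinite subgroup, that is, one of finite index. Clemens predicted that one class is enough, namely a \textit{primitive vanishing cycle}: the class of the vanishing sphere of a nodal hyperplane section, transported to $X_H$.

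\begin{conjecture}[Clemens; see \cite{Zhang}]\label{conj}
If $v$ is a primitive vanishing cycle, the image of \eqref{eqn_tube} is cofinite.
\end{conjecture}

Fu \cite{Fu} treated curves. Zhang treated cubic threefolds \cite{ZhangCubic}, and then all smooth hypersurfaces of degree at least $3$ in $\PP^4$ \cite[Theorem 0.3]{Zhang}. We will give a short proof of the last result, in a more general form.

\begin{theorem}\label{MainThm}
Let $X\subset\PP^{n+1}$ be a smooth hypersurface of degree $d\ge3$, with $n\ge2$. For every nonzero $v\in H_{n-1}(X_H,\Z)_{van}$, the tube mapping \eqref{eqn_tube} has cofinite image. This remains true if $G_v$ is replaced by the subgroup $K\subset\pi$ of loops that act trivially on the vanishing homology.
\end{theorem}

For $n=3$, a primitive vanishing cycle has self-intersection $-2$, so it is nonzero. Zhang's theorem is therefore a special case.

The difficulty is to find loops that fix $v$ and whose tubes can be computed. We get them from a symmetry. The problem is deformation invariant, so we may take $X$ to be the Fermat hypersurface. It is a cyclic cover of $\PP^n$ branched along $X_H$, and a generator $\sigma$ of the covering group fixes $X_H$ pointwise. Hence any loop $g$ has the same monodromy as its image $\sigma(g)$. The loop $k=g^{-1}\sigma(g)$ then fixes every $v$, and its tube is
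$$\tau_k(v)=(\sigma-1)\,\tau_g(v).$$
Here $g$ is arbitrary. The classes $\tau_g(v)$ span $H_n(X,X_H,\Q)$ by Picard--Lefschetz theory, and $\sigma-1$ is invertible on the rational primitive homology. The theorem follows.

The proof in \cite{Zhang} starts from the Abel--Jacobi map of the cubic threefold. It raises the degree one step at a time, using limits of dual varieties, a semistable degeneration and its limiting mixed Hodge structure. It also needs the irreducibility of the monodromy on $H_3(X,\Q)$. None of these is used here, and neither is Schnell's theorem.

Several ingredients come from earlier work. Deformation invariance of tubes appears in \cite{Fu} and \cite[Proposition 2.2]{Zhang}; we prove the version we need by the same Lefschetz pencil method. The maps $\tau_g$ are Lamotke's extensions along paths \cite{Lamotke}. Carlson and Toledo \cite{CT} used cyclic covers to detect elements in the kernel of a monodromy representation. Cycles obtained by applying $\sigma-1$ to a relative cycle occur in Looijenga's study of cyclic covers \cite[\S3]{Looijenga}, which builds on Pham \cite{Pham}, and Lemmas \ref{lemma_invariants} and \ref{lemma_coinvariants} are known facts about these covers. The step that appears to be new is Lemma \ref{lemma_key}, which realizes such cycles as tubes over a prescribed class.

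\subsection*{Higher Dimensions}
Theorem \ref{MainThm} proves Conjecture \ref{conj} for hypersurfaces of degree at least $3$ in all dimensions $n\ge2$; the higher-dimensional case was left open in \cite{Zhang}. We make no claim about other varieties. In odd dimensions the same argument determines the image exactly. Let $e(v)$ be the greatest common divisor of the intersection numbers of $v$ with all vanishing classes.

\begin{theorem}\label{thm_exact}
In Theorem \ref{MainThm}, suppose that $n$ is odd. Then the images of $G_v$ and of $K$ both equal $e(v)H_n(X,\Z)$. If $v$ is a primitive vanishing cycle, then $e(v)=1$, so the tube mapping is surjective over $\Z$.
\end{theorem}

Surjectivity was known for cubic threefolds \cite{ZhangCubic}. Theorem \ref{thm_exact} is proved in the appendix, which the proof of Theorem \ref{MainThm} does not use.

\section{Vanishing Cycles and Thimbles}

This section fixes notation and recalls the classical results we use. From now on $X\subset\PP^{n+1}$ is a smooth hypersurface of degree $d\ge3$, with $n\ge2$. Homology has integer coefficients unless indicated. Put
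$$V=\ker\big(H_{n-1}(X_H)\to H_{n-1}(X)\big),\qquad M=H_n(X,X_H),\qquad P=H_n(X)_{prim}.$$
The sequence of the pair $(X,X_H)$ gives an exact sequence
$$0\to P\to M\xrightarrow{\ \partial\ }V\to0.$$
If $n$ is odd, then $H_n(X_H)=0$ and $P=H_n(X)$.

The group $H_{n-1}(X_H)$ is torsion free, and
\begin{equation}\label{eqn_rank}
\operatorname{rank}V=\frac{(d-1)^{n+1}-(-1)^n(d-1)}{d}>0
\end{equation}
\cite[Chapter 5]{Dimca}. The intersection form $\langle\ ,\ \rangle$ of $X_H$ is nondegenerate on $V\otimes\Q$ \cite[Proposition 2.27]{Voisin}. Thus $e(v)>0$ for every nonzero $v\in V$.

\subsection{Traces}
Let $g:[0,1]\to\Osm$ be a loop based at $H$. Trivializing the family of hyperplane sections along $g$ gives a map $\phi:[0,1]\times X_H\to X$ such that $\phi_0$ is the inclusion and $\phi_s$ is a diffeomorphism onto $X\cap g(s)$. For $v\in V$, the monodromy and the \textit{trace} are
$$gv=(\phi_1)_*v\in V,\qquad \tau_g(v)=\phi_*([0,1]\times v)\in M.$$
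They depend only on the class of $g$ in $\pi$ \cite[\S6.4]{Lamotke}. With the convention that $gh$ runs through $h$ first, the definition gives
\begin{equation}\label{eqn_cocycle}
\partial\tau_g(v)=gv-v,\qquad \tau_{gh}(v)=\tau_g(hv)+\tau_h(v).
\end{equation}
In particular \eqref{eqn_tube} is a homomorphism to $P$.

\subsection{Lefschetz Pencils}
The complement of $\Osm$ is the dual variety $X^*$, an irreducible hypersurface of degree $r=d(d-1)^n$. A general line $\LL$ through $H$ meets $X^*$ transversally at $r$ smooth points $t_1,\dots,t_r$. It is a Lefschetz pencil: its axis is transverse to $X$, and the rational map $X\dashrightarrow\LL$ has exactly one critical point over each $t_i$, which is nondegenerate \cite[\S1.6]{Lamotke}.

Choose a standard system of loops $g_i$ in $\LL\setminus X^*$, with $g_i$ encircling $t_i$. Let $\Delta_i\in M$ be the corresponding Lefschetz thimble, and let $\delta_i=\partial\Delta_i$ be its vanishing cycle. We need four facts.

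\begin{enumerate}
\item[(L1)] For any line $\LL$ through $H$ that meets $X^*$ transversally at smooth points, the map $\pi_1(\LL\setminus X^*,H)\to\pi$ is surjective \cite[Theorem 3.22]{Voisin}.
\item[(L2)] For $v\in V$, we have $\tau_{g_i}(v)=\pm\langle v,\delta_i\rangle\Delta_i$ \cite[(6.7.1)]{Lamotke}; see also \cite[\S2.1]{LPV}.
\item[(L3)] The $\delta_i$, and indeed all primitive vanishing cycles, are conjugate under $\pi$ up to sign \cite[Proposition 3.23]{Voisin}.
\item[(L4)] The $\Delta_i$ generate $M$. Hence the $\delta_i$ generate $V$.
\end{enumerate}

By (L3), (L4) and \eqref{eqn_rank}, primitive vanishing cycles are nonzero in every dimension.

Fact (L4) is usually stated on the total space $Y\to\LL$ of the pencil, so we recall how to pass to $X$. Split $\LL$ into closed disks $D_+$ and $D_-$, with $H\in D_+$ and all $t_i$ interior to $D_+$. Let $Y_+$ be the preimage of $D_+$, let $X_+$ be its image in $X$, and let $A\subset X$ be the base locus. The thimbles form a basis of $H_n(Y_+,X_H)$ \cite[\S5]{Lamotke}. This group equals $H_n(X_+,X_H)$, because $Y_+\to X_+$ only collapses $A\times D_+$ to $A$. It maps onto $M$, because excision and the Lefschetz hyperplane theorem give
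$$H_n(X,X_+)\cong H_n\big((X_H,A)\times(D_-,\partial D_-)\big)\cong H_{n-2}(X_H,A)=0.$$

\section{Properties of Traces}

\subsection{Traces of a Single Class}
For $v\in V$, let $S(v)\subset M$ be the subgroup generated by the traces $\tau_g(v)$ for all $g\in\pi$, whether or not $g$ fixes $v$.

\begin{lemma}\label{lemma_span}
$S(v)$ contains $e(v)M$.
\end{lemma}

\begin{proof}
Given $i$ and $j$, use (L3) to choose $h\in\pi$ with $h\delta_j=\pm\delta_i$. By \eqref{eqn_cocycle} and (L2), $S(v)$ contains
$$\tau_{g_ih}(v)-\tau_h(v)=\tau_{g_i}(hv)=\pm\langle hv,h\delta_j\rangle\Delta_i=\pm\langle v,\delta_j\rangle\Delta_i.$$
By (L4), the numbers $\langle v,\delta_j\rangle$ have greatest common divisor $e(v)$, and the $\Delta_i$ generate $M$.
\end{proof}

\subsection{Traces in a Smooth Family}
Keep $H$ fixed, and let $B$ be the space of smooth hypersurfaces of degree $d$ transverse to $H$. It is Zariski open in a projective space, hence connected. By Ehresmann's theorem, $V$ and $M$ form local systems on $B$, compatibly with $\partial$ and the intersection form. For $X\in B$, put
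$$\mathcal T(X)=\{\tau_g\mid g\in\pi\}\subset\operatorname{Hom}(V,M).$$

\begin{proposition}\label{prop_deform}
Parallel transport along any path in $B$ from $X$ to $X'$ carries $\mathcal T(X)$ onto $\mathcal T(X')$.
\end{proposition}

\begin{proof}
It suffices to work over a small ball $N$ around a point $X_0\in B$. Take a Lefschetz pencil $\LL$ through $H$ for $X_0$. Let $U\ni H$ be the complement in $\LL$ of small open disks, with disjoint closures, around its $r$ critical values.

A nondegenerate critical point survives a small perturbation. So, if $N$ is small, $X^*$ meets each of the $r$ disks for every $X\in N$. Since $\deg X^*=r$ and $H\notin X^*$, B\'ezout's theorem shows that $\LL$ meets $X^*$ exactly once in each disk, with multiplicity one, and nowhere else. By (L1), for every $X\in N$, all elements of $\mathcal T(X)$ come from loops in the same set $U$.

Fix a loop $g$ in $U$. The sections $X\cap g(s)$ form a smooth proper family over $N\times[0,1]$. In a trivialization of this family, the trace of a cycle along $g$ varies continuously with $X$. Hence $\tau_g$ commutes with parallel transport over $N$.
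\end{proof}

By \eqref{eqn_cocycle}, the images of $G_v$ and $K$ under the tube mapping over $v$ are
$$\{\tau(v)\mid\tau\in\mathcal T(X),\ \partial\tau(v)=0\}\quad\text{and}\quad\{\tau(v)\mid\tau\in\mathcal T(X),\ \partial\tau=0\}.$$
Both are therefore preserved by parallel transport. So it is enough to prove Theorem \ref{MainThm} for a single $X\in B$ and all nonzero $v$.

\section{Fermat Hypersurfaces}\label{sec_Fermat}

Choose coordinates in which $H=\{x_{n+1}=0\}$, and take
$$X=\{x_0^d+\dots+x_{n+1}^d=0\}\in B.$$
Let $\sigma$ be the linear automorphism that multiplies $x_{n+1}$ by a primitive $d$-th root of unity and fixes the other coordinates. It preserves $X$ and fixes $X_H$ pointwise. It acts on $M$ and $P$, with $\partial\sigma=\partial$. It also acts on $\Osm$ and fixes the base point $H$, so it sends a loop $g\in\pi$ to a loop $\sigma(g)\in\pi$.

\begin{lemma}\label{lemma_key}
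For any $g\in\pi$, the loop $k=g^{-1}\sigma(g)$ lies in $K$, and
$$\tau_k(v)=(\sigma-1)\,\tau_g(v)\qquad\text{for all }v\in V.$$
\end{lemma}

\begin{proof}
If $\phi$ is a trivialization along $g$, then $\sigma\circ\phi$ is a trivialization along $\sigma(g)$. It agrees with $\phi$ at $s=0$ and $s=1$, since $\sigma$ is the identity on $X_H$. Therefore
$$\sigma(g)v=gv,\qquad \tau_{\sigma(g)}(v)=\sigma\,\tau_g(v).$$
The first equation says that $kv=v$. As $\sigma(g)=gk$, the second equation and \eqref{eqn_cocycle} give
$$\sigma\,\tau_g(v)=\tau_g(kv)+\tau_k(v)=\tau_g(v)+\tau_k(v).\qedhere$$
\end{proof}

\begin{lemma}\label{lemma_invariants}
$(\sigma-1)P$ is cofinite in $P$.
\end{lemma}

\begin{proof}
Dropping the last coordinate gives a map $q:X\to\PP^n$, which is the quotient by $\sigma$. So $q_*$ identifies the $\sigma$-invariant part of $H_n(X,\Q)$ with $H_n(\PP^n,\Q)$. This is zero if $n$ is odd. If $n$ is even, it is spanned by the class of a linear section of $X_H$, which vanishes in $P$. In both cases $P\otimes\Q$ has no invariants, so $\sigma-1$ is invertible on it. Since $P$ is finitely generated, the lemma follows.
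\end{proof}

\subsection*{Proof of Theorem \ref{MainThm}}
By Proposition \ref{prop_deform}, we may assume that $X$ is the Fermat hypersurface. Let $v\in V$ be nonzero, and let $I\subset P$ be the image of $K$ under the tube mapping over $v$. It is a subgroup, so Lemmas \ref{lemma_key} and \ref{lemma_span} give
\begin{equation}\label{eqn_chain}
I\supset(\sigma-1)S(v)\supset e(v)(\sigma-1)M\supset e(v)(\sigma-1)P.
\end{equation}
The last group is cofinite in $P$, by Lemma \ref{lemma_invariants} and because $e(v)>0$. Finally $K\subset G_v$, so the image of $G_v$ is cofinite too.\qed

\appendix
\section{The Image over the Integers}

Here $n\ge3$ is odd, so $P=H_n(X)$. We keep the notation of Section \ref{sec_Fermat}.

\begin{lemma}[compare {\cite[\S3]{Looijenga}}]\label{lemma_coinvariants}
For the Fermat hypersurface, $P\subset(\sigma-1)M$.
\end{lemma}

\begin{proof}
Triangulate the pair $(\PP^n,q(X_H))$ and lift the cells to $X$. The cells outside $X_H$ are permuted freely by $\sigma$. So the chain complex $C$ of $(X,X_H)$ consists of free $\Z[\Z/d]$-modules, and $C/(\sigma-1)C$ is the chain complex of $(\PP^n,q(X_H))$.

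Let $Z_n\subset C_n$ be the cycles. By the Lefschetz hyperplane theorem,
$$0\to Z_n\to C_n\to\dots\to C_0\to0$$
is exact. It splits because the $C_k$ are free, so it stays exact after taking coinvariants. Hence $q_*$ induces an isomorphism
$$M/(\sigma-1)M\cong H_n(\PP^n,q(X_H)).$$
On $P=H_n(X)$, the map $q_*$ factors through $H_n(\PP^n)=0$.
\end{proof}

\subsection*{Proof of Theorem \ref{thm_exact}}
Parallel transport preserves $e(v)$, so for the first statement we may again take $X$ to be the Fermat hypersurface. By \eqref{eqn_chain} and Lemma \ref{lemma_coinvariants}, the image of $K$ contains $e(v)P$.

Conversely, the $g_i$ generate $\pi$ by (L1). So \eqref{eqn_cocycle} writes any $\tau_g(v)$ as a sum of terms $\pm\tau_{g_i}(hv)$ with $h\in\pi$. These lie in $e(v)M$, by (L2) and because $e(hv)=e(v)$. Thus the image of $G_v$ lies in $P\cap e(v)M$. This group equals $e(v)P$, since $M/P\cong V$ is torsion free.

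Now let $\delta$ be a primitive vanishing cycle. Then $e(\delta)$ divides $\langle\delta,\delta\rangle=\pm2$. Suppose that $e(\delta)=2$. By (L3) and (L4), all intersection numbers on $V$ are then even. The group $V$ is the kernel of the surjection $H_{n-1}(X_H)\to H_{n-1}(X)\cong\Z$, so $V/2V$ is a totally isotropic hyperplane in $H_{n-1}(X_H)\otimes\Z/2$. The form on this space is nondegenerate by Poincar\'e duality, which forces $\operatorname{rank}V\le1$. But \eqref{eqn_rank} gives $\operatorname{rank}V\ge6$. Hence $e(\delta)=1$.\qed

\end{document}
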